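\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Universal sums of $m$-gonal numbers via four squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma_m$ be the least integer such that every weighted sum of generalized $m$-gonal numbers representing $1,\dots,\gamma_m$ represents all of $\N$. We give a short proof that $\gamma_m=O(m)$, using only the four-square theorem and Meyer's theorem. We also show that the implied constant is effective.
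\end{abstract}
\maketitle

\section{Introduction And Statement Of Results}\label{sec:intro}
By the Fifteen Theorem of Conway and Schneeberger (see \cite{Bhargava}), a positive definite quadratic form with integer matrix which represents $1,\dots,15$ is \emph{universal}, that is, it represents all positive integers. We are concerned with the analogous criterion for the sums
\begin{equation}\label{eqn:sum}
f(x)=\sum_{j=1}^n a_jP_m(x_j),\qquad a_j\in\N,\quad x_j\in\Z,
\end{equation}
where $m\geq3$ and
\[
P_m(x):=\frac{(m-2)x^2-(m-4)x}{2}
\]
runs through the \emph{generalized $m$-gonal numbers}. The \emph{truant} of a non-universal sum is the least positive integer that it misses. Let $\gamma_m$ be the supremum of the truants of all non-universal sums \eqref{eqn:sum}. It is the smallest bound up to which one has to test a sum in order to know that it is universal.

The known values include $\gamma_3=\gamma_6=8$ (Bosma and Kane \cite{BosmaKane}), $\gamma_4=15$, $\gamma_5=109$ (Ju \cite{Ju}), and $\gamma_8=60$ (Ju and Oh \cite{JuOh}). Kane and Liu \cite[Theorem 1.1]{KaneLiu} used modular forms to obtain $\gamma_m\leq C_\varepsilon m^{7+\varepsilon}$ with $C_\varepsilon$ effective. Kim and Park \cite{KimPark} then showed that $\gamma_m=O(m)$. They take the finiteness of $\gamma_m$ from \cite{KaneLiu}, and they combine Tartakowsky's theorem with a case-by-case study, at the primes $p\leq13$, of lattices built from the first sixteen coefficients. We give a short proof of the following theorem, which contains both results.

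\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item There is an effectively computable absolute constant $C$ such that, for all $m\geq3$,
\[
\gamma_m\leq C(m-2).
\]
In particular, $\gamma_m\leq Cm^{7+\varepsilon}$ for every $\varepsilon>0$.
\item Given $\ell\in\N$ and $m\geq\ell+4$, some sum \eqref{eqn:sum} misses $\ell$ and no other nonnegative integer. Hence $\gamma_m\geq m-4$, and $\gamma_m$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) goes back to Guy \cite{Guy}. We use the construction given in \cite{KaneLiu}, with the four-square theorem in place of Cauchy's polygonal number theorem.
\end{remark}

The idea for part (1) is as follows. If $\sum a_jy_j=0$, then $f(x+y)-f(x)$ is $m-2$ times a quantity which does not involve $m$. In Section \ref{sec:hyperplane} we show that, in thirteen variables, this quantity takes all large multiples of an integer $D$ which is \emph{independent of $x$}. To represent a large integer, we reduce it modulo $D(m-2)$, take a representation $x$ of the remainder, and move from $x$ to a suitable $x+y$. The thirteen coefficients and the coordinates of $x$ are bounded independently of $m$, so the linear bound follows.

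The finiteness of the set of initial coefficients is exploited in both \cite{KaneLiu} and \cite{KimPark}. The hyperplane $\sum a_jy_j=0$ is used by Kim and Park \cite[Section 3]{KimPark}, as is the classical device of letting one sublattice represent a progression while another adjusts the residue. Their case analysis arises in constructing the residues modulo a multiple of $m-2$. The new point here is Proposition \ref{prop:key}: since it applies to an arbitrary $x$, these residues are supplied by the hypothesis that $f$ represents all small integers.

Sections \ref{sec:prelim}, \ref{sec:hyperplane} and \ref{sec:proof} prove the linear bound for all $m\geq3$, including the finiteness of $\gamma_m$, with a constant which is effective for $m\geq4100$. Section \ref{sec:single} serves only to extend the effectivity to the finitely many smaller $m$. There we apply a classical asymptotic formula to finitely many fixed sums, with no need for any uniformity in $m$.

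\section{Preliminaries}\label{sec:prelim}
Throughout, $k:=m-2$. For an integer $u\geq0$ we have $P_m(u)=k\binom u2+u$ and $P_m(-u)=k\binom u2+(k-1)u$. Hence the values of $P_m$ are nonnegative integers,
\begin{equation}\label{eqn:growth}
P_m(x)\geq k(|x|-1),
\end{equation}
and every value other than $0$ and $1$ is at least $m-3$.

We first produce thirteen small coefficients by Bhargava's escalation argument \cite{Bhargava}.

\begin{lemma}\label{lem:small}
For each $m\geq3$ there is an integer $B_m$ such that every non-universal sum \eqref{eqn:sum} with truant greater than $B_m$ has at least thirteen coefficients $a_j\leq B_m$. For $m\geq4100$ one may take $B_m=2^{12}$.
\end{lemma}

\begin{proof}
Let $m\geq4100$. The only values of $P_m$ up to $2^{12}$ are $0$ and $1$. So if $f$ represents $0,1,\dots,2^{12}$, then its coefficients $a_j\leq2^{12}$ have more than $2^{12}$ subset sums, and there are at least thirteen of them.

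For any other $m$, set $t_0:=0$. Let $t_{i+1}$ be the maximum of $t_i$ and the truants of the finitely many non-universal sums with exactly $i$ coefficients, all at most $t_i$ (the empty sum has truant $1$). We show by induction that a non-universal $f$ with truant greater than $t_i$ has at least $i$ coefficients $a_j\leq t_i$. If the truant of $f$ exceeds $t_{i+1}$, then $i$ such coefficients form a non-universal subsum $g$. The truant of $g$ is at most $t_{i+1}$, so $f$ represents it. This representation uses a term outside $g$, whose coefficient is therefore at most $t_{i+1}$. We take $B_m:=t_{13}$.
\end{proof}

We use two classical theorems (see \cite[Chapter IV, \S3.2 and Appendix]{Serre}). Lagrange's theorem says that every nonnegative integer is a sum of four squares. Meyer's theorem says that an indefinite rational quadratic form in at least five variables has a nontrivial rational zero.

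\section{Representations Along A Hyperplane}\label{sec:hyperplane}
Nothing in this section depends on $m$. Fix $a=(a_1,\dots,a_{13})\in\N^{13}$, give $\Q^{13}$ the inner product
\[
\langle x,y\rangle:=\sum_{j=1}^{13}a_jx_jy_j,
\]
and put $\one:=(1,\dots,1)$.

\begin{lemma}\label{lem:frame}
Every subspace of $\Q^{13}$ of dimension at least $7$ contains pairwise orthogonal vectors $u_1,\dots,u_4\in\Z^{13}$ with $\langle u_1,u_1\rangle=\dots=\langle u_4,u_4\rangle=2c$ for some $c\in\N$.
\end{lemma}

\begin{proof}
Meyer's theorem, applied to $\langle u,u\rangle-2z^2$, shows that every subspace of dimension at least $4$ contains a vector $u$ with $\langle u,u\rangle=2$. Choose four such vectors in turn, each in the orthogonal complement of the previous ones, and multiply them by a common denominator.
\end{proof}

The next lemma rests on a standard local dichotomy: either one can complete the square, or the linear term dominates.

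\begin{lemma}\label{lem:local}
Let $c,d\in\N$ and $b_1,\dots,b_4\in\Z$. For every multiple $M$ of $2c$, the congruence
\[
\sum_{i=1}^4\left(cs_i^2+b_is_i\right)\equiv M\pmod d
\]
has a solution $s\in\Z^4$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, it suffices to find a solution in $\Z_p^4$ when $d=p^e$ is a prime power. Put $\beta_i:=b_i/(2c)$.

If every $\beta_i$ lies in $\Z_p$, then it is enough to solve
\[
\sum_{i=1}^4(s_i+\beta_i)^2\equiv\frac Mc+\sum_{i=1}^4\beta_i^2\pmod{p^e},
\]
which is possible by Lagrange's theorem.

Otherwise we may assume that $\lambda:=1/\beta_1\in p\Z_p$. At $s=(2z,0,0,0)$ our polynomial equals $2b_1(z+\lambda z^2)$. The map $z\mapsto z+\lambda z^2$ permutes $\Z_p/p^e\Z_p$, because the difference of its values at $z$ and $z'$ is $z-z'$ times the unit $1+\lambda(z+z')$. In particular, it attains the class of $\frac{M}{2b_1}=\frac{M}{2c}\cdot\frac\lambda2\in\Z_p$.
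\end{proof}

\begin{proposition}\label{prop:key}
There is a positive integer $D=D(a)$ with the following property. For every $x\in\Z^{13}$ there is a $T(a,x)\geq0$ such that, for each multiple $M\geq T(a,x)$ of $D$, some $y\in\Z^{13}$ satisfies
\begin{equation}\label{eqn:key}
\langle\one,y\rangle=0\qquad\text{and}\qquad\tfrac12\langle y,y\rangle+\langle x,y\rangle=M.
\end{equation}
Both $D(a)$ and $T(a,x)$ are effectively computable.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:frame} to $\one^\perp$ to obtain $u_1,\dots,u_4$ and $c$, and set $D:=2c$. Now let $x$ be given. The orthogonal complement of $\one,x,u_1,\dots,u_4$ has dimension at least $7$, so it contains pairwise orthogonal $v_1,\dots,v_4\in\Z^{13}$ with $\langle v_i,v_i\rangle=2d$ for some $d\in\N$. For $s,t\in\Z^4$, the vector $y=\sum_i(s_iu_i+t_iv_i)$ is orthogonal to $\one$, and
\[
\tfrac12\langle y,y\rangle+\langle x,y\rangle=G(s)+d\sum_{i=1}^4t_i^2,\qquad\text{where}\quad G(s):=\sum_{i=1}^4\left(cs_i^2+\langle x,u_i\rangle s_i\right).
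\]
Let $T(a,x)$ be the maximum of $G$ on $\{0,\dots,d-1\}^4$. If $D\mid M$, then Lemma \ref{lem:local} gives an $s$ in this box with $G(s)\equiv M\pmod d$. If also $M\geq T(a,x)$, then $(M-G(s))/d$ is a nonnegative integer, and Lagrange's theorem provides $t$. The constants are computable because the $u_i$ and $v_i$ can be found by enumeration.
\end{proof}

\section{Bound On The Truant Of A Single Sum}\label{sec:single}
In this section we check that $B_m$ can be computed for $7\leq m<4100$. A reader who wants only the existence of $C$ may pass to Section \ref{sec:proof}.

Let $Q(X)=\sum_{j=1}^na_jX_j^2$ with $n\geq4$, and fix $q\in\N$ and $w\in\Z$. Call $X\in\Z^n$ \emph{admissible} if $X_j\equiv w\pmod q$ for all $j$. By the formula of Kloosterman \cite{Kloosterman}, extended to congruence conditions by Malyshev \cite{Malyshev}, the number of admissible solutions of $Q(X)=h$ is
\begin{equation}\label{eqn:asymptotic}
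\frac{\pi^{n/2}h^{n/2-1}}{\Gamma(n/2)\sqrt{a_1\cdots a_n}}\prod_p\sigma_p(h)+O_{Q,q,\varepsilon}\!\left(h^{(n-1)/4+\varepsilon}\right),
\end{equation}
with an effective implied constant. Here $\sigma_p(h)$ is the limit, as $t\to\infty$, of $p^{-t(n-1)}$ times the number of solutions modulo $p^t$ with all $X_j\equiv w\pmod{p^{\ord_pq}}$.

\begin{lemma}\label{lem:effective}
For $m\geq7$, one can decide effectively whether a given sum \eqref{eqn:sum} is universal. Consequently $B_m$ is effectively computable.
\end{lemma}

\begin{proof}
For $m\geq7$, no sum with $n\leq3$ is universal, by Sun \cite[Theorem 1.1]{Sun}. It therefore suffices to bound effectively the truant $\ell$ of a non-universal sum $f$ with $n\geq4$.

Write $\frac{4-m}{2k}=\frac wq$ in lowest terms and put $\mu:=2q^2/k$. The pair $(q,\mu)$ is $(2k,8k)$, $(k,2k)$ or $(k/2,k/2)$, according as $k$ is odd, $4\mid k$ or $2\,\|\,k$. Thus $\mu$ is a multiple of $q$ with the same prime divisors. Completing the square with $X_j=qx_j+w$ shows that $f$ represents $r$ if and only if
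\[
Q(X)=h(r):=\mu r+w^2\sum_{j=1}^na_j
\]
has an admissible solution. Set $h:=h(\ell)$, $\Delta:=2qa_1\cdots a_n$, $e:=\varphi(\mu)$ and $R:=\Delta^{2e+1}$, where $\varphi$ is Euler's function. We may assume that $\ell\geq R$ and $h\geq Rh(0)$. Since $f$ represents $\ell-R$, some admissible $X$ satisfies $Q(X)\equiv h\pmod R$.

Let $p\mid\Delta$. We claim that $p^e\nmid X_j$ for some $j$. Otherwise $p^{2e}\mid h$, and $p\nmid q$ since $(w,q)=1$, so that $p^e\equiv1\pmod\mu$. Then $h/p^{2e}=h(r)$ for an integer $0\leq r<\ell$. Multiplying an admissible solution for $h(r)$ by $p^e$ gives one for $h$, which is a contradiction.

For this $j$ we have $\ord_p(2a_jX_j)\leq e\ord_p\Delta$. By Hensel's lemma, after changing the other coordinates by arbitrary elements of $R\Z_p$, we can solve $Q=h$ by changing $X_j$ by an element of $\Delta\Z_p$. Hence $\sigma_p(h)\geq p^{-(n-1)\ord_pR}$.

For $p\nmid\Delta$, every nonzero solution modulo $p$ lifts. The usual count of points on a quadric over $\mathbb F_p$ then gives $\sigma_p(h)\geq1-p^{-2}$ if $p\nmid h$, and $\sigma_p(h)\geq(1-p^{-2})(1-p^{-1})$ if $p\mid h$. Altogether,
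\[
\prod_p\sigma_p(h)\geq\frac{R^{1-n}}{\zeta(2)}\cdot\frac{\varphi(h)}h\gg_{f,\varepsilon}h^{-\varepsilon}.
\]
The count \eqref{eqn:asymptotic} is zero and $n/2-1>(n-1)/4$, so $h$, and hence $\ell$, is effectively bounded. The recursion defining $B_m$ in Lemma \ref{lem:small} can now be carried out.
\end{proof}

\section{The linear bound and the proof of Theorem \ref{thm:main}}\label{sec:proof}
It remains to apply Proposition \ref{prop:key} to the coefficients found in Lemma \ref{lem:small}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) For $B\in\N$, define the computable number
\[
K(B):=B+\max\left\{D(a)+T(a,x):\ a\in\{1,\dots,B\}^{13},\ x\in\Z^{13},\ \max_j|x_j|\leq D(a)\right\}.
\]
We claim that $\gamma_m\leq kK(B_m)$. Suppose to the contrary that some non-universal $f$ has truant $\ell>kK(B_m)$. By Lemma \ref{lem:small}, we may order the terms so that $a=(a_1,\dots,a_{13})$ has all entries at most $B_m$. With $D=D(a)$, write
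\[
\ell=r+kM,\qquad 0\leq r<kD,\qquad D\mid M.
\]
Since $r<\ell$, we have $r=f(x,x')$ for some $x\in\Z^{13}$ and $x'\in\Z^{n-13}$. By \eqref{eqn:growth}, $k(|x_j|-1)\leq r<kD$, so $|x_j|\leq D$ for all $j\leq13$. It follows that $M>K(B_m)-D\geq T(a,x)$, and Proposition \ref{prop:key} gives a $y$ satisfying \eqref{eqn:key}. The first thirteen terms of $f$ add up to $\frac k2\langle x,x\rangle-\frac{k-2}2\langle\one,x\rangle$. Therefore
\[
f(x+y,x')=f(x,x')+k\left(\tfrac12\langle y,y\rangle+\langle x,y\rangle\right)=r+kM=\ell.
\]
This contradiction proves the claim.

Since $B_m=2^{12}$ for all $m\geq4100$, we obtain $\gamma_m\leq C(m-2)$ for every $m\geq3$, with $C=\max_{3\leq m\leq4100}K(B_m)$. For an effective constant, recall from Section \ref{sec:intro} that $\gamma_m\leq109$ for $m\leq6$. We may thus take instead the maximum of $109$ and the $K(B_m)$ with $7\leq m\leq4100$, which is computable by Lemma \ref{lem:effective}.

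(2) Since $P_m(t)+P_m(-t)=kt^2$, Lagrange's theorem writes every nonnegative multiple of $k$ as a sum of eight values of $P_m$. Adding $k-1$ values from $\{0,1\}$, we see that every nonnegative integer is a sum of $k+7$ values of $P_m$.

Let $f$ have $\ell-1$ coefficients equal to $1$, then $k+7$ coefficients equal to $\ell+1$, and one coefficient equal to $2\ell+1$. The first two groups represent $(\ell+1)u+r$ for all $u\geq0$ and $0\leq r\leq\ell-1$. The last two represent $(\ell+1)u+\ell$ for all $u\geq1$. A representation of $\ell$ itself could use only the first group. As $\ell\leq m-4$, each of those $\ell-1$ terms would be $0$ or $1$, which is impossible. So $f$ misses exactly $\ell$, and the choice $\ell=m-4$ gives $\gamma_m\geq m-4$ for $m\geq5$.
\end{proof}

\end{document}
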